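# Nonparametric Threshold Regression: A Sharp Boundary Between No Information and Oracle Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies threshold regression when both regimes are unknown smooth functions that may meet with a jump, a kink or a break of higher order. We introduce a measure $\lambda_n$ of the strength of the break and show that the problem changes abruptly at $\lambda_n=1$. Below that value, in the worst case, no test has power and no estimator of the threshold beats a blind guess. Above it, one estimator, which is told neither the type of break nor the smoothness of the regimes, behaves like the least squares estimator of an oracle who knows both regimes. Its quasi-likelihood ratio statistic has Hansen's (2000) limit law under kinks, vanishing jumps and all intermediate cases. We also obtain a confidence set that is valid uniformly on both sides of the boundary, and the exact order of accuracy with which the size of the break can be estimated. The results allow for dependent, heteroscedastic data with four moments.

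## 1. INTRODUCTION

Hidalgo, Lee and Seo (2019), henceforth HLS, showed that one can make inference on a threshold without deciding between a jump and a kink. Their theory needs two linear regimes and a strong break, and they close by proposing the nonparametric case for future research. That case is the regression discontinuity or kink design with an unknown cutoff, as in the study of tipping by Card, Mas and Rothstein (2008). It brings a difficulty that linear models do not have: a smooth function can imitate a small break, and can do so at any location.

Much is known about large breaks of a known type. Müller (1992) estimated them with one-sided kernels. For jumps, Loader (1996) and Müller and Song (1997) recovered the parametric rate, and Porter and Yu (2015) showed that estimating the cutoff does not affect inference on a fixed jump. Spokoiny (1998) and Wu and Zhou (2019) allow shrinking jumps and reach the parametric rate up to logarithms. Bengs and Holzmann (2019) give adaptive confidence sets for a kink of known order. Bibinger, Jirak and Vetter (2017) find the rate at which a jump can be separated from a Hölder continuous volatility. Closest in spirit are Verzelen, Fromont, Lerasle and Reynaud-Bouret (2023), who prove for piecewise constant means that localization becomes parametric once detection is possible. To our knowledge, no such result is available when the regimes are nonparametric and the type of break is unknown.

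We first find the boundary, including its constant, and show that there is no intermediate phase. Suppose, for instance, that the second derivative is bounded by $M$. Let $f$ and $\sigma^2$ be the design density and the error variance at the threshold. The critical jump and the critical change of slope are approximately
$$2.05\,M^{1/5}\Big(\frac{\sigma^2\log n}{nf}\Big)^{2/5}\qquad\text{and}\qquad 4.49\,M^{3/5}\Big(\frac{\sigma^2\log n}{nf}\Big)^{1/5}.$$
Asymptotically, a break one percent smaller can be hidden completely. A break one percent larger can be located as accurately as by least squares with both regimes known. A single estimator achieves this for every $M$ and every order of smoothness up to an arbitrary bound. In particular, the limit laws of Hansen (2000) and HLS do not depend on linearity.

Second, given a smoothness bound, we construct a confidence set that is uniformly valid for all breaks, including undetectable ones. Third, we determine what an unknown cutoff costs in estimating the size of the break. The oracle property for fixed jumps is not uniform: at a pure kink, the plug-in discontinuity estimate is significant with probability tending to one.

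Several tools are borrowed. Sharp constants were linked to optimal recovery by Donoho (1994), and in testing by Lepski and Tsybakov (2000) and Dümbgen and Spokoiny (2001), whose method of disjoint perturbations we use. Lower confidence bounds for roughness appear in Donoho (1988) and Davies, Kovac and Meise (2009). Preferring the narrowest significant window follows Baranowski, Chen and Fryzlewicz (2019), and the local refit follows Müller and Song (1997).

Section 2 gives the model and the estimator, Section 3 the results, and Section 4 concludes. Appendix A proves the main results and Appendix B the auxiliary lemmas.

## 2. MODEL AND ESTIMATORS

We observe $(y_t,x_t,q_t)$, $t=1,\dots,n$, with $x_t\in\mathbb R^k$ and
$$y_t=x_t'm(q_t)+\varepsilon_t,\qquad m(q)=g(q)+p_\delta(q-\gamma_0)\mathbf 1\{q>\gamma_0\},\qquad p_\delta(u)=\sum_{l=0}^{s-1}\frac{\delta_lu^l}{l!}.\tag{1}$$
Thus $\delta_0\in\mathbb R^k$ is the jump, $\delta_1$ is the kink, and so on. The two regimes are $m_-=g$ and $m_+=g+p_\delta(\cdot-\gamma_0)$.

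Let $\Gamma=[0,1]$ lie in the interior of a compact interval $U$. Let $\mathcal G_s(M)$ be the set of $g:\mathbb R\to\mathbb R^k$ for which $g^{(s-1)}$ is $M$-Lipschitz in the Euclidean norm. Fix an integer $\bar s\ge1$.

**Assumption S.** *For some $s\in\{1,\dots,\bar s\}$ and $M>0$, we have $g\in\mathcal G_s(M)$, $\gamma_0\in\Gamma$ and $\max_l|\delta_l|\le C_0$.*

**Assumption Z.** *The sequence $(x_t,q_t,\varepsilon_t)$ is strictly stationary. Its $\rho$-mixing coefficients are bounded by a fixed sequence with $\sum_j\rho_j^{1/2}<\infty$. There is a filtration for which $(x_{t+1},q_{t+1},\varepsilon_t)$ is $\mathcal F_t$-measurable and $E(\varepsilon_t|\mathcal F_{t-1})=0$.*

**Assumption Q.** *On $U$, the density $f$ of $q_t$ and the functions $\sigma^2(q)=E(\varepsilon_t^2|q_t=q)$ and $D(q)=E(x_tx_t'|q_t=q)$ are Hölder continuous. For $q\in U$, the numbers $f(q)$, $\sigma^2(q)$ and the eigenvalues of $D(q)$ lie in $[1/C_0,C_0]$, and*
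$$E\{(1+|x_t|)^4(1+|\varepsilon_t|)^4|q_t=q\}\le C_0,\qquad E(x_tx_t'\varepsilon_t^2|q_t=q)=\sigma^2(q)D(q).$$

With $x_t=1$ and $s=2$, Assumption S is the second derivative bound used for known cutoffs by Imbens and Wager (2019); see also Armstrong and Kolesár (2018). The regression function of HLS is a special case with $g$ affine. Assumptions Z and Q are modelled on theirs, with two additions: Hölder continuity, and the last identity, which is automatic when $x_t=1$.

Write $\mathcal P(s,M)$ for all specifications that satisfy these assumptions with fixed constants. **Limits are taken along arbitrary sequences in $\mathcal P(s,M)$.** Hence $g$, $\delta$, $\gamma_0$ and the law of the data may all change with $n$, and the conclusions are uniform.

### 2.1 Estimators

Let $\mathrm{Pol}$ be the $\mathbb R^k$-valued polynomials of degree less than $\bar s$. Given a width $b$, form the bins $B_i=((i-1)b,ib]$. Let $\widehat m_i\in\mathrm{Pol}$ minimize $\sum_{q_t\in B_i}(y_t-x_t'P(q_t))^2$ over $P\in\mathrm{Pol}$, and let $\widehat m$ equal $\widehat m_i$ on $B_i$. Put $\|\psi\|_J^2=\sum_{q_t\in J}(x_t'\psi(q_t))^2$.

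Let $a_n=\log\log n$. For $v=1,\dots,\bar s$, define
$$b_v=n^{-\frac1{2v+1}},\quad h_v=\Big(\frac{\log n}{n}\Big)^{\frac1{2v+1}},\quad L_v=\Big\lceil\frac{a_nh_v}{b_v}\Big\rceil,\quad \kappa_v=\sqrt{2\log(1/b_v)}+(\log n)^{1/4}.$$
A *window of level $v$* is a union $J$ of $2L_v+1$ consecutive bins of width $b_v$ whose middle bin meets $\Gamma$. Let $\widehat\sigma_J^2$ be the average of $(y_t-x_t'\widehat m(q_t))^2$ over $q_t\in J$. For a class $\mathcal H$ of functions, set
$$T_J(\mathcal H)=\widehat\sigma_J^{-1}\inf_{\varphi\in\mathcal H}\|\widehat m-\varphi\|_J .$$

**STEP 1.** Call a window $J$ of level $v$ *flagged* if $T_J(\mathrm{Pol})>\kappa_v$. Its *roughness* is $\inf\{M'\ge0:T_J(\mathcal G_v(M'))\le\kappa_v\}$.

**STEP 2.** Let $\widehat v$ be the lowest level with a flagged window, and let $\widehat J$ be the roughest flagged window of that level. If none is flagged, use any window and its level.

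**STEP 3.** Refit with bins of width $a_n^3b_{\widehat v}$. Among the bins that meet $\widehat J$, let $B_{\widehat\imath}$ maximize the contrast $\sup_{q\in B_i}|\widehat m_{i+1}(q)-\widehat m_{i-1}(q)|$. Set $\widehat m_\pm=\widehat m_{\widehat\imath\pm2}$ and $\widehat I=\bigcup_{|i-\widehat\imath|\le2}B_i$.

**STEP 4.** Let $\widehat\gamma$ be any minimizer over $\widehat I$ of
$$\mathbb S_n(\gamma)=\sum_{q_t\in\widehat I}\big(y_t-x_t'\widehat m_-(q_t)\mathbf 1\{q_t\le\gamma\}-x_t'\widehat m_+(q_t)\mathbf 1\{q_t>\gamma\}\big)^2 .$$
Put $QLR_n(\gamma)=(\mathbb S_n(\gamma)-\mathbb S_n(\widehat\gamma))/\widehat\sigma^2_{\widehat J}$ for $\gamma\in\widehat I$, and $QLR_n(\gamma)=\infty$ otherwise.

These steps use neither $s$ nor $M$. A test of $\delta=0$ does need a smoothness bound, because a jump is a limit of smooth functions (Bertanha and Moreira, 2020). Our test rejects on the event
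$$\mathcal R_n=\{\text{some flagged window of level }s\text{ has roughness greater than }M\}.$$

The benchmark is an oracle who knows $m_-$, $m_+$ and $\sigma^2(\gamma_0)$. Define $\mathbb S_n^\circ$ as $\mathbb S_n$, but with the true $m_\pm$ and all observations, and let
$$QLR_n^\circ(\gamma)=\big(\mathbb S^\circ_n(\gamma)-\min_U\mathbb S_n^\circ\big)/\sigma^2(\gamma_0).$$

## 3. ROBUST CONFIDENCE REGIONS

Write $|z|_D^2=z'Dz$. The part of a break that no difference of two smooth functions can absorb is measured by
$$\mathcal E(\delta,D)=\inf_{\varphi\in\mathcal G_s(2M)}\int_{\mathbb R}\big|p_\delta(u)\mathbf 1\{u>0\}-\varphi(u)\big|_D^2\,du .$$
The strength of the break and the parametric rate of localization are
$$\lambda_n=\frac{(2s+1)\,n\,f(\gamma_0)\,\mathcal E(\delta,D(\gamma_0))}{2\sigma^2(\gamma_0)\log n},\qquad r_n=\min_{0\le l<s}\big(n|\delta_l|^2\big)^{-1/(2l+1)}.\tag{2}$$
The rate $r_n$ is of order $n^{-1}$ for a fixed jump and $n^{-1/3}$ for a fixed kink. In the leading cases $\lambda_n$ can be computed.

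**Proposition 1.** *Let $x_t=1$ and $\nu_n=\sigma^2(\gamma_0)\log n/(nf(\gamma_0))$. Then $\lambda_n>1$ is equivalent to*

*(a) $|\delta_0|>(16M\nu_n)^{1/3}$, if $s=1$;*

*(b) $|\delta_0|>(16M\nu_n^2/\xi)^{1/5}$, where $\xi=((\sqrt{33}-1)/24)^{1/2}$, if $s=2$ and $\delta_1=0$;*

*(c) $|\delta_1|>(256M^3\nu_n/(5V_*))^{1/5}$, where $V_*\approx0.02818$ is defined in A.1, if $s=2$ and $\delta_0=0$.*

For the lower bounds we use a Gaussian submodel.

**Assumption N.** *The $(x_t,q_t,\varepsilon_t)$ are i.i.d. with a fixed law that satisfies Assumption Q, and $\varepsilon_t\sim\mathcal N(0,\sigma^2(q_t))$ given $(x_t,q_t)$.*

**Theorem 1.** *Let Assumption N hold. Fix $\lambda\in(0,1)$ and a shape $d=(d_0,\dots,d_{s-1})\ne0$. For large $n$ there are $P_0,\dots,P_N\in\mathcal P(s,M)$, with $N\to\infty$, as follows. Under $P_0$, $\delta=0$. Under $P_j$, $j\geq1$, the threshold is $j/N$, the break is $\delta_l=\theta_j^{s-l}d_l$ for some $\theta_j>0$, and $\lambda_n=\lambda$. Moreover:*

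*(a) the total variation distance between $N^{-1}\sum_{j\ge1}P_j$ and $P_0$ tends to zero;*

*(b) every estimator $\widetilde\gamma$ satisfies $\limsup N^{-1}\sum_{j\ge1}P_j\{|\widetilde\gamma-j/N|\le\eta\}\le2\eta$ for all $\eta>0$;*

*(c) every confidence set with asymptotic level $1-\alpha$ uniformly over $\mathcal P(s,M)$ has expected Lebesgue measure at least $1-\alpha-o(1)$ under $N^{-1}\sum_{j\ge1}P_j$.*

The bounds in (b) and (c) are attained by procedures that ignore the data. Our main result describes the other side of the boundary. Let $W$ be a two-sided standard Brownian motion.

**Theorem 2.** *Let Assumptions S, Z and Q hold.*

*(a) If $\delta=0$, then $P(\mathcal R_n)\to0$. If $\liminf\lambda_n>1$, then $P(\mathcal R_n)\to1$.*

*(b) If $\liminf\lambda_n>1$, then for every $K>0$,*
$$\sup_{\gamma:\,QLR_n(\gamma)\le K}|\gamma-\gamma_0|=O_p(r_n),\qquad\sup_{|\gamma-\gamma_0|\le Kr_n}\big|QLR_n(\gamma)-QLR_n^\circ(\gamma)\big|=o_p(1).\tag{3}$$

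*(c) If in addition the jump $\delta_0$ is zero or tends to zero, then*
$$\frac{nf(\gamma_0)}{\sigma^2(\gamma_0)}\int_0^{\widehat\gamma-\gamma_0}|p_\delta(u)|^2_{D(\gamma_0)}du\ \overset d\longrightarrow\ \operatorname*{argmax}_{z\in\mathbb R}\,(2W(z)-|z|),$$
$$QLR_n(\gamma_0)\ \overset d\longrightarrow\ \max_{z\in\mathbb R}\,(2W(z)-|z|).$$

Part (b) includes fixed jumps, for which the oracle's limit is not pivotal (Chan, 1993). In part (c), the integral is linear in $\widehat\gamma-\gamma_0$ for a pure jump, which gives Hansen's law. It is cubic for a pure kink, which gives the cube-root law of HLS. The same formula covers a kink combined with a jump of order $n^{-1/3}$, and breaks in higher derivatives.

**Remark 1.** The abruptness has a simple informal explanation. Smooth functions conceal a critical break except on an interval of length about $h_s$. There are about $1/h_s$ places for that interval, so detection needs a squared signal-to-noise ratio of $2\log(1/h_s)$. Once the interval is found, this ratio diverges. Errors in estimating the regimes are then negligible relative to the break.

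### 3.1 Inference on Threshold $\gamma$

The limit of $QLR_n(\gamma_0)$ has distribution function $F(z)=(1-e^{-z/2})^2$; see Hansen (2000). Under the conditions of Theorem 2(c), the set $\{QLR_n\le F^{-1}(1-\alpha)\}$ therefore has exact asymptotic coverage without knowledge of $s$ or $M$. To cover all breaks, put $\widehat\Gamma=\Gamma$ outside $\mathcal R_n$, and on $\mathcal R_n$ put
$$\widehat\Gamma=\{\gamma:QLR_n(\gamma)\le F^{-1}(1-\alpha)\}\cup[\widehat\gamma-a_n/n,\ \widehat\gamma+a_n/n].$$

**Theorem 3.** *For every $\alpha\in(0,1)$,*
$$\liminf_{n\to\infty}\ \inf_{\mathcal P(s,M)}P\{\gamma_0\in\widehat\Gamma\}\ge1-\alpha .$$
*If $\liminf\lambda_n>1$, the diameter of $\widehat\Gamma$ is $O_p(r_n+a_n/n)$. If also $a_n|\delta_0|^2\to0$, its coverage tends to $1-\alpha$.*

### 3.2 Inference on Break Size $\delta$

Let $\widehat\delta_l(\gamma)$ be the usual estimator for a known cutoff $\gamma$. It is the difference of the $l$th derivatives at $\gamma$ of the right and left kernel-weighted polynomial fits of degree $s-1$.

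**Assumption K.** *The one-sided kernel is a nonnegative, nonzero polynomial on $[0,1]$ and vanishes elsewhere. The bandwidth is a fixed multiple of $b_s$.*

The uniform, triangular and Epanechnikov kernels qualify. Let $\omega_l=\sup_{|u|\le r_n}|p_\delta^{(l)}(u)-\delta_l|$.

**Theorem 4.** *Let Assumptions S, Z, Q and K hold, and let $\liminf\lambda_n>1$. For $l<s$, uniformly in $\gamma\in\widehat\Gamma$,*
$$\widehat\delta_l(\gamma)=\widehat\delta_l(\gamma_0)+\{p_\delta^{(l)}(\gamma-\gamma_0)-\delta_l\}+o_p(b_s^{s-l})=\delta_l+O_p(b_s^{s-l}+\omega_l).$$
*In particular, $\widehat\delta_l(\widehat\gamma)-\widehat\delta_l(\gamma_0)=o_p(b_s^{s-l})$ whenever $\omega_l=o(b_s^{s-l})$.*

The term $b_s^{s-l}$ is the minimax rate for a known cutoff (Stone, 1980). The next result shows that $r_n$ and $\omega_l$ cannot be improved either. For $r_n$ at a kink, it corresponds to the cube-root bounds of Chen (2021) and Hidalgo, Lee, Lee and Seo (2022).

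**Proposition 2.** *Let Assumptions S and N hold and let $r_n\to0$. For $|u|\le r_n$, obtain $P'$ from $P$ by keeping $m_\pm$ and moving the threshold to $\gamma_0+u$. There is $c>0$ such that any estimator of the threshold errs by at least $|u|/2$, with probability at least $c$, under $P$ or $P'$. The same holds for any estimator of $\delta_l$, with error $|p_\delta^{(l)}(u)-\delta_l|/2$.*

**Remark 2.** Take $x_t=1$ and $s=2$. Since $\omega_1=0$, an unknown cutoff never affects inference on the kink above the boundary. For the jump, $\omega_0=|\delta_1|r_n$. With a fixed kink this is $o(n^{-2/5})$ if and only if $n^{3/10}|\delta_0|\to\infty$.

At a fixed pure kink, Theorems 2(c) and 4 show that $\widehat\delta_0(\widehat\gamma)$ has exact order $n^{-1/3}$. Any test that compares it with a critical value of the usual order $n^{-2/5}$ thus finds a nonexistent jump with probability tending to one. A remedy is the union over $\gamma\in\widehat\Gamma$ of known-cutoff intervals of level $1-\alpha'$. By Theorem 3, its asymptotic level is at least $1-\alpha-\alpha'$. If the intervals are centred at $\widehat\delta_l(\gamma)$ and have lengths uniformly $O_p(b_s^{s-l})$, Theorem 4 shows that the union has the optimal order of length above the boundary.

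## 4. CONCLUSION

The value $\lambda_n=1$ separates breaks about which the data may say nothing from breaks that can be located as if the regimes were known. Ignorance of the type of break, or of the smoothness, does not move the boundary for estimation.

The boundary is a worst-case one over regimes and error laws, so favourable functions or non-Gaussian likelihoods may allow smaller breaks to be found. We have not treated $\lambda_n\to1$, non-integer smoothness, several thresholds or a variance that jumps at the threshold. The tuning sequences were chosen for the asymptotic theory, and we make no claim about their finite-sample performance.

## A. PROOFS OF MAIN THEOREMS

Constants $c,C>0$ may change between occurrences, and "w.p.a.1" means with probability approaching one. We write $r=r_n$ and $\mathbf 1_+=\mathbf 1_{(0,\infty)}$. We repeatedly use the equivalence of all norms on $\mathrm{Pol}$, after rescaling the interval concerned. A function $\psi=p_\delta\mathbf 1_+-\varphi$ with $\varphi\in\mathcal G_s(2M)$ is called *admissible* for $\delta$.

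For $\delta\ne0$, let $I(u)$ be the left-open, right-closed interval with endpoints $\gamma_0$ and $\gamma_0+ru$. Put $p_t=x_t'p_\delta(q_t-\gamma_0)$ and
$$Q(u)=\sum_{q_t\in I(u)}p_t^2,\qquad Y(u)=\operatorname{sgn}(u)\sum_{q_t\in I(u)}p_t\varepsilon_t .$$
Then $\mathbb S_n^\circ(\gamma_0+ru)-\mathbb S_n^\circ(\gamma_0)=Q(u)+2Y(u)$.

### A.1 Proof of Proposition 1

By convexity and reflection, we may restrict to odd $\psi$ in (a) and (b), and to even $\psi$ in (c). In (a), the optimum on $u>0$ has absolute value $(|\delta_0|/2-2Mu)_+$. Hence $\mathcal E=|\delta_0|^3/(24M)$.

For $s=2$, let $V(x,y)$ be the minimum of $\int_0^\infty\psi^2$ subject to $\psi(0)=x$, $\psi'(0)=y$ and $|\psi''|\le1$. This is Fuller's problem, whose solution is classical (Fuller, 1963; Wonham, 1963; Zelikin and Borisov, 1994). The function $V$ is convex and continuously differentiable, $V(-x,-y)=V(x,y)$, and $\partial V/\partial y=0$ on the curve $x=-\xi y|y|$. For $x\ge-\xi y|y|$,
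$$V(x,y)=x^2y+\tfrac23xy^3+\tfrac2{15}y^5+\tfrac25\,\frac{\xi^2+2\xi+2/3}{(\xi+1/2)^{3/2}}\,\big(x+y^2/2\big)^{5/2}.$$
Evaluating on the curve gives $\min_yV(x,y)=\frac25\xi^{1/2}|x|^{5/2}$. Let $V_*=\min_xV(x,1)$, which is attained near $x=-0.3754$. By homogeneity, $\min_xV(x,y)=V_*|y|^5$.

With the bound $2M$ in place of $1$, the value becomes $4M^2V(x/(2M),y/(2M))$. In (b), $\psi(0+)=\delta_0/2$ and the slope is free, so $\mathcal E=(\xi/M)^{1/2}|\delta_0|^{5/2}/10$. In (c), $\psi'(0+)=\delta_1/2$ and the level is free, so $\mathcal E=V_*|\delta_1|^5/(128M^3)$. Substitute these values in (2). ∎

### A.2 Proof of Theorem 1

Let $N=\lfloor(n/\log^2n)^{1/(2s+1)}\rfloor$ and $\gamma_j=j/N$, and take $\lambda<\lambda'<\lambda''<1$. By Lemma 1(b) and the uniform continuity of $D$, there is a finite family of compactly supported functions, admissible for $d$, which contains for each $j$ a member $\psi^j$ with
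$$\int|\psi^j|^2_{D(\gamma_j)}\le(\lambda'/\lambda)\,\mathcal E(d,D(\gamma_j)).$$
Define $\theta_j$ by $(2s+1)nf(\gamma_j)\theta_j^{2s+1}\mathcal E(d,D(\gamma_j))=2\lambda\sigma^2(\gamma_j)\log n$, and let $\delta^j_l=\theta_j^{s-l}d_l$. By Lemma 1(a), this break has $\lambda_n=\lambda$, and $\theta_j$ is of order $h_s=o(1/N)$. For large $n$, the functions
$$\psi_j(q)=\theta_j^s\psi^j\big((q-\gamma_j)/\theta_j\big)=p_{\delta^j}(q-\gamma_j)\mathbf 1\{q>\gamma_j\}-\varphi_j(q)$$
therefore have disjoint supports in $U$. Here $\varphi_j\in\mathcal G_s(2M)$, and $\varphi_j^{(s)}$ vanishes outside the support of $\psi_j$.

Let $P_0$ have $m=g^0=\frac12\sum_j\varphi_j$, and let $P_j$ have $m=g^0+\psi_j$. The smooth part under $P_j$ is $g^0-\varphi_j$. Its $s$th derivative differs from that of $g^0$ only by a change of sign on the $j$th support. So both functions belong to $\mathcal G_s(M)$.

Condition on the regressors. Under $P_0$, the likelihood ratios are $\ell_j=\exp(\mu_j\zeta_j-\mu_j^2/2)$, where the $\zeta_j$ are independent standard normal and $\mu_j^2=\sum_t(x_t'\psi_j(q_t))^2/\sigma^2(q_t)$. Uniformly in $j$,
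$$E\mu_j^2\le(2\lambda'+o(1))\log N,\qquad\operatorname{var}(\mu_j^2)\le Cnh_s^{4s+1}=o(1/N).$$
Hence $\max_j\mu_j^2\le2\lambda''\log N$ w.p.a.1.

Choose $\tau\in(0,1]$ with $(1+\tau)\lambda''<1$. For independent centred variables, the absolute moment of order $1+\tau$ of the sum is at most twice the sum of the individual such moments (von Bahr and Esseen, 1965). So for any index set $\mathcal J$ with $|\mathcal J|\ge cN$, the conditional expectation satisfies, w.p.a.1,
$$E_0\Big||\mathcal J|^{-1}\sum_{j\in\mathcal J}\ell_j-1\Big|^{1+\tau}\le CN^{-\tau+\tau(1+\tau)\lambda''}\to0 .$$
By bounded convergence, the total variation distance between $|\mathcal J|^{-1}\sum_{\mathcal J}P_j$ and $P_0$ tends to zero. This proves (a).

For (b), split $\Gamma$ into $K$ equal intervals $\Gamma_i$ and apply the last conclusion to each. The average in (b) is at most
$$K^{-1}\sum_iP_0\{\operatorname{dist}(\widetilde\gamma,\Gamma_i)\le\eta\}+o(1)\le2\eta+2/K+o(1).$$
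Let $K\to\infty$. For (c), note that $P_0$ is compatible with every $\gamma_0\in\Gamma$. By Fubini's theorem, the expected measure of the set within $\Gamma$ is at least $1-\alpha-o(1)$ under $P_0$. Now apply (a). ∎

### A.3 Localization after a Rejection

The next result does not assume $\lambda_n>1$. It shows that a break which causes a rejection is strong enough for oracle inference.

**Proposition 3.** *Under Assumptions S, Z and Q, every subsequence has a further subsequence along which one of the following holds:*

*(i) $P(\mathcal R_n)\to0$;*

*(ii) $r=o(b_s)$, and (3) holds with both left sides set to zero outside $\mathcal R_n$.*

**Proof.** *Step 1: windows without the break.* Put $\mathcal H_v=\mathrm{Pol}$ for $v<s$ and $\mathcal H_s=\mathcal G_s(M)$. Call a window of level $v\le s$ *active* if $T_J(\mathcal H_v)>\kappa_v$. On $\mathcal R_n$, we have $\widehat v\le s$ and $\widehat J$ is active.

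Write $\widehat m=\Pi m+\widehat\varepsilon$. Here $\Pi$ is the binwise projection on $\mathrm{Pol}$ in the empirical norm, and $\widehat\varepsilon$ is the fit to the errors. We work on the events of Lemma 2. For $v\le s$, Taylor's theorem in each bin gives
$$\|m_\pm-\Pi m_\pm\|_J^2\le CL_vnb_v^{2s+1}\le CL_v .$$
Also, $m_\pm$ is within $o(1)$ of $\mathcal H_v$ in $\|\cdot\|_J$. This is trivial for $v=s$. For $v<s$ it follows from a Taylor expansion over all of $J$, since $n(L_vb_v)^{2s+1}\to0$.

Let $\Delta_J=\|p_\delta(\cdot-\gamma_0)\|_J$ if $\gamma_0\in J$, and $\Delta_J=0$ otherwise. As $m$ is within $\Delta_J$ of $m_-$ or $m_+$,
$$\widehat\sigma_JT_J(\mathcal H_v)\le\|\widehat\varepsilon\|_J+CL_v^{1/2}+\Delta_J.\tag{4}$$

The residuals are $\varepsilon_t+x_t'(m-\Pi m-\widehat\varepsilon)(q_t)$. Only one bin contains $\gamma_0$, and $\delta$ is bounded, so
$$\|m-\Pi m-\widehat\varepsilon\|_J^2\le C\log n+Cnb_v\mathbf 1\{\Delta_J>0\}.$$
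The number of observations in $J$ is of order $nb_vL_v$. Let $\sigma_J$ be the value of $\sigma$ at the centre of $J$. Lemma 2(a) gives, uniformly in $J$,
$$\widehat\sigma_J/\sigma_J=1+O(n^{-c})+O(L_v^{-1/2})\mathbf 1\{\Delta_J>0\}.\tag{5}$$
Since $L_v^{1/2}=o((\log n)^{1/4})$, (4), (5) and Lemma 2(b) show that w.p.a.1 no window with $\Delta_J=0$ is active.

*Step 2: strength of the break.* Let $A_v=\max_{l<s}n|\delta_l|^2(a_nh_v)^{2l+1}$. Pass to a subsequence along which each $v\le s$ is either *weak*, meaning $A_v=o(\log n)$, or *strong*, meaning $A_v\ge c\log n$.

The level-$v$ windows containing $\gamma_0$ lie within $Ca_nh_v$ of it. Over those windows, $E\max_J\Delta_J^2\le CA_v$. Lemma 2(c) gives $\max_J\|\widehat\varepsilon\|_J^2\le CL_va_n=o(\log n)$ for the same windows. By (4), w.p.a.1 no window of a weak level is active. If all levels are weak, (i) holds.

Otherwise, on $\mathcal R_n$ and outside an event of vanishing probability, $\widehat v$ is strong and $\gamma_0\in\widehat J$. There are finitely many levels, so we may fix a strong $v$ and argue on $\{\widehat v=v\}$.

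Let $l$ attain $A_v$. Since $\delta$ is bounded, $l\le v$ for large $n$. Moreover,
$$r\le(n|\delta_l|^2)^{-1/(2l+1)}\le Ca_nb_v(\log n)^{\frac1{2v+1}-\frac1{2l+1}}.$$
With $w=a_n^3b_v$, it follows that
$$r/w\le Ca_n^{-2},\qquad nrw^{2s}\to0,\qquad r=o(b_s).\tag{6}$$
For the last two claims, use that $b_v/b_s$ decays polynomially if $v<s$. If $v=s$, use that $l<s$, so the exponent of $\log n$ is negative.

*Step 3: the regimes.* Use bins of width $w$, and let $\gamma_0\in B_{i_0}$. On $B_i$, the function $m$ equals $m_-$ if $i<i_0$ and $m_+$ if $i>i_0$. Compare $\widehat m_i$ with the Taylor polynomial of degree $s-1$ of that regime at $iw$. By Lemma 2(a) and (c), their distance in $\|\cdot\|_{B_i}$ is at most $C(nw)^{1/2}w^s+Ca_n^{1/2}$, w.p.a.1 for all $0<|i-i_0|\le4L_v$. Equivalence of norms and (6) give
$$\sup_{|q-iw|\le8w}|\widehat m_i(q)-m_\pm(q)|\le C\{w^s+(a_n/(nw))^{1/2}\}=o\big((nr)^{-1/2}\big).\tag{7}$$

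So the contrast in STEP 3 is $o((nr)^{-1/2})$ for all candidates with $|i-i_0|\ge2$. The bin $B_{i_0}$ is a candidate, and it contains $[\gamma_0,\gamma_0+r]$ or $[\gamma_0-r,\gamma_0]$. By the definition of $r$, the supremum of $|p_\delta(\cdot-\gamma_0)|$ over either interval is at least $c(nr)^{-1/2}$. By (7), the contrast at $i_0$ is at least of that order.

Hence $|\widehat\imath-i_0|\le1$, and
$$[\gamma_0-w,\gamma_0+w]\subset\widehat I\subset[\gamma_0-4w,\gamma_0+4w].$$
By (7), the errors $e_\pm=\widehat m_\pm-m_\pm$ are $o((nr)^{-1/2})$ uniformly on $\widehat I$.

*Step 4: the criterion.* Put $e_{\pm t}=x_t'e_\pm(q_t)$. For $u>0$ with $\gamma_0+ru\in\widehat I$,
$$\mathbb S_n(\gamma_0+ru)-\mathbb S_n(\gamma_0)-Q(u)-2Y(u)=\sum_{q_t\in I(u)}\big\{e_{-t}^2-e_{+t}^2-2p_te_{-t}+2\varepsilon_t(e_{+t}-e_{-t})\big\}.$$
For $u<0$, exchange $e_+$ with $e_-$ and replace $p_t$ by $-p_t$ on the right.

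In the notation of Lemma 4, the first three terms contribute at most $o(1)(X(u)+Q(u))$. For the fourth, note that $e_+-e_-=\widehat m_+-\widehat m_--p_\delta(\cdot-\gamma_0)$ is a polynomial. Its coefficients in powers of $(q-\gamma_0)/w$ are $o((nr)^{-1/2})$. So this term is at most $o(1)$ times a finite sum of processes $X_\psi(u)$, where each $\psi$ is a deterministic monomial restricted to $|q-\gamma_0|\le4w$. Lemma 4(b) now gives, uniformly over $\widehat I$,
$$\big|\mathbb S_n(\gamma_0+ru)-\mathbb S_n(\gamma_0)-Q(u)-2Y(u)\big|\le o_p(1)\,(1+|u|+Q(u)).$$

Given $\eta>0$, take $K$ from Lemma 4(a). Outside an event of probability $\eta+o(1)$, both centred criteria are at least $Q(u)/4\ge c|u|$ for all $|u|\ge K$ in their domains. Thus their minimizers and level sets are bounded in probability on the scale of $u$. On compact sets of $u$, which by (6) eventually lie in both domains, the criteria are $O_p(1)$ and differ by $o_p(1)$. Finally, (5) gives $\widehat\sigma_{\widehat J}/\sigma(\gamma_0)\to1$. This proves (ii). ∎

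### A.4 Proof of Theorem 2

If $\delta=0$, every $\Delta_J$ is zero, so $P(\mathcal R_n)\to0$ by Step 1 of A.3.

Suppose that $\liminf\lambda_n>1$. Pass to a subsequence along which $f(\gamma_0)$, $D(\gamma_0)$ and $\sigma(\gamma_0)$ converge to $f$, $D$ and $\sigma$. Let $J$ be the level-$s$ window whose middle bin contains $\gamma_0$, and let $J'$ be $J$ without that bin. By Taylor's theorem and Lemma 2, $\|\widehat m-m\|_{J'}^2\le CL_sa_n=o(\log n)$ w.p.a.1.

Take $\varphi\in\mathcal G_s(M)\cup\mathrm{Pol}$. On each bin of $J'$, the function $m-\varphi$ is uniformly within $Cb_s^s$ of a member of $\mathrm{Pol}$. Apply Lemma 2(a) to those polynomials. The approximation costs $CL_s^{1/2}$ in each norm. So w.p.a.1, uniformly in $\varphi$,
$$\|\widehat m-\varphi\|_J\ge(1-o(1))\Big(nf\int_{J'}|m-\varphi|_D^2\Big)^{1/2}-o\big(\sqrt{\log n}\big).\tag{8}$$

The rescaling $\psi\mapsto h_s^{-s}\psi(\gamma_0+h_s\,\cdot)$ preserves $\mathcal G_s(M)$ and $\mathrm{Pol}$. It turns $\delta$ into $d_n=(h_s^{l-s}\delta_l)_{l<s}$. It turns $J'$ into a set containing $\{b_s/h_s\le|u|\le a_n\}$, and $b_s/h_s\to0$. Also $nh_s^{2s+1}=\log n$, so Lemma 1(a) gives
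$$\liminf\mathcal E(d_n,D)>\frac{2\sigma^2}{(2s+1)f}.$$
Apply Lemma 1(c) to near-minimizers of the deterministic integral in (8), and use (5). For some $\eta>0$, w.p.a.1,
$$\min\{T_J(\mathrm{Pol}),T_J(\mathcal G_s(M))\}^2\ge(1+\eta)\frac{2\log n}{2s+1}>\kappa_s^2 .$$
Thus $J$ is flagged. The map $M'\mapsto T_J(\mathcal G_s(M'))$ is nonincreasing and convex, hence continuous at $M$. So the roughness of $J$ exceeds $M$. This proves (a), and Proposition 3 then gives (b).

For (c), work along a subsequence as in Lemma 4(c). By (3), the process $QLR_n(\gamma_0)-QLR_n(\gamma_0+ru)$ converges weakly on compact sets to $2W(\Lambda(u))-|\Lambda(u)|$, and its maximizer $\widehat u=(\widehat\gamma-\gamma_0)/r$ is $O_p(1)$. Since $\Lambda$ is an increasing homeomorphism of $\mathbb R$, the limit is continuous, tends to $-\infty$ in both directions and has an almost surely unique maximizer. The argmax theorem (Kim and Pollard, 1990, Theorem 2.7) gives
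$$\Lambda(\widehat u)\overset d\longrightarrow\operatorname*{argmax}_z\,(2W(z)-|z|).$$
The maximum, which is $QLR_n(\gamma_0)$, converges as well. The first statistic in (c) equals $\Lambda(\widehat u)+o_p(1)$. Neither limit depends on the subsequence. ∎

### A.5 Proof of Theorem 3

Take any sequence in $\mathcal P(s,M)$. Pass to a subsequence as in Proposition 3 along which $\delta_0$ converges. In case (i), $\widehat\Gamma=\Gamma$ w.p.a.1.

In case (ii), suppose first that $\delta_0\to0$. By Lemma 4(a) and (c), $QLR_n^\circ(\gamma_0)$ has limit law $F$. Since $F$ is continuous,
$$P\{\gamma_0\notin\widehat\Gamma\}\le P\{\mathcal R_n,\ QLR_n(\gamma_0)>F^{-1}(1-\alpha)\}\le\alpha+o(1).$$
If instead $\delta_0$ has a nonzero limit, then $r\le C/n$. So $P\{\mathcal R_n,\ |\widehat\gamma-\gamma_0|>a_n/n\}\to0$, and coverage tends to one. This proves uniform validity.

The bound on the diameter follows from Theorem 2(a) and (b). If $a_n|\delta_0|^2\to0$, then $a_n/n=o(r)$. The limit of $\widehat u$ has no atom at zero, so the added interval contains $\gamma_0$ with vanishing probability. Theorem 2(c) then gives exact coverage. ∎

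### A.6 Proof of Theorem 4

Write $b=b_s$. By Theorem 2, it suffices to consider $|\gamma-\gamma_0|\le\ell_n=Kr+a_n/n$ for fixed $K$. Proposition 3 gives $\ell_n=o(b)$.

Let $P$ be the Taylor polynomial of degree $s-1$ of $g$ at $\gamma_0$. Decompose
$$y_t=x_t'P(q_t)+p_t\mathbf 1\{q_t>\gamma\}+e_t(\gamma),$$
$$e_t(\gamma)=\varepsilon_t+x_t'(g-P)(q_t)+p_t\big(\mathbf 1\{q_t>\gamma_0\}-\mathbf 1\{q_t>\gamma\}\big).$$
The two fits reproduce $y_t-e_t(\gamma)$ exactly, and this part contributes $p_\delta^{(l)}(\gamma-\gamma_0)$ to $\widehat\delta_l(\gamma)$.

Put $u_t=(q_t-\gamma_0)/b$ and $z_t=(1,u_t,\dots,u_t^{s-1})'\otimes x_t$. Let $\mathcal K_t(\gamma)$ be the kernel weights on one side. Since $(nb)^{-1/2}=b^s$, the fit to $e_t(\gamma)$ has coefficients $b^sG(\gamma)^{-1}Z(\gamma)$, where
$$G(\gamma)=(nb)^{-1}\sum_t\mathcal K_t(\gamma)z_tz_t',\qquad Z(\gamma)=(nb)^{-1/2}\sum_t\mathcal K_t(\gamma)z_te_t(\gamma).$$
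By Assumption Q, inequality (9) below and $|g-P|\le Cb^s$, both $G(\gamma_0)^{-1}$ and $Z(\gamma_0)$ are $O_p(1)$. In particular, $\widehat\delta_l(\gamma_0)-\delta_l=O_p(b^{s-l})$.

We claim that $G$ and $Z$ vary by $o_p(1)$ over the range of $\gamma$. The last term of $e_t(\gamma)$ is negligible, because
$$E\sum_{|q_t-\gamma_0|\le\ell_n}|x_t||p_t|\le Cn\ell_n\sup_{|u|\le\ell_n}|p_\delta(u)|\le C_K\{(nr)^{1/2}+a_n\}=o\big((nb)^{1/2}\big).$$
Next, $\mathcal K_t(\gamma)$ is a polynomial in $u_t$ times the indicator of an interval. The coefficients of the polynomial move by $O(\ell_n/b)$, and they multiply finitely many normalized sums that are $O_p(1)$. The endpoints of the interval move by at most $\ell_n$. On the pieces gained or lost, $\sum|x_t|^2=O_p(n\ell_n)=o_p(nb)$. By Lemma 3, the sums there that involve $\varepsilon_t$ are uniformly $O_p((n\ell_n)^{1/2})=o_p((nb)^{1/2})$. This proves the claim.

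Evaluating the $l$th derivative of the fit at $\gamma$ instead of $\gamma_0$ adds $O_p(b^{s-l}\ell_n/b)$. The first expansion follows. The second holds because $|p_\delta^{(l)}(u)-\delta_l|\le C_K\omega_l+Ca_n/n$ for $|u|\le\ell_n$, and $a_n/n=o(b^s)$. The same bound gives the last assertion. ∎

### A.7 Proof of Proposition 2

Under $P'$, the break in the $l$th derivative is $p_\delta^{(l)}(u)$. The two regression functions differ only between the thresholds. So the Kullback–Leibler divergence is at most $Cn\int_{-r}^r|p_\delta|^2\le C$. The error probabilities of any test between $P$ and $P'$ then sum to at least $e^{-C}/2$ (Tsybakov, 2009, Lemma 2.6). Apply this to the test that selects the parameter value closer to the estimate. ∎

## B. AUXILIARY LEMMAS

We use four published results.

1. If $\zeta_t$ is a function of $(x_t,q_t,\varepsilon_t)$, then Assumption Z gives
$$\operatorname{var}\Big(\sum_t\zeta_t\Big)\le CnE\zeta_t^2,\qquad E\Big|\sum_t(\zeta_t-E\zeta_t)\Big|^4\le C\{nE\zeta_t^4+(nE\zeta_t^2)^2\}.\tag{9}$$
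The first bound is immediate from the definition of $\rho$-mixing. The second is Lemma 3.6 of Peligrad (1982).

2. If partial sums $S_0=0,S_1,\dots,S_N$ satisfy $E|S_j-S_i|^4\le C_1(j-i)^2$ for all $i<j$, then $E\max_j|S_j|^4\le CC_1N^2$ (Móricz, 1976, Theorem 1).

3. For martingale differences bounded by $R$, the probability that their sum is at least $z$ while their conditional variances sum to at most $V$ is at most $\exp\{-z^2/(2V+2Rz)\}$ (Freedman, 1975).

4. If a martingale difference array has $E\max_t\zeta_t^2\to0$, and $\sum_t\zeta_t^2$ converges in probability to a constant $V$, then $\sum_t\zeta_t\overset d\to\mathcal N(0,V)$ (Hall and Heyde, 1980, Theorem 3.2).

**Lemma 1.** *Let $D$ be positive definite.*

*(a) $\mathcal E(\cdot,D)$ is finite and continuous, and it vanishes only at zero. If $\delta_l=h^{s-l}d_l$ with $h>0$, then $\mathcal E(\delta,D)=h^{2s+1}\mathcal E(d,D)$.*

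*(b) The infimum defining $\mathcal E$ may be restricted to compactly supported admissible functions.*

*(c) Let $\psi_n=p_{d_n}\mathbf 1_++g_n-\varphi_n$, with $g_n\in\mathcal G_s(M)$ and $\varphi_n\in\mathcal G_s(M)\cup\mathrm{Pol}$. If $\eta_n\to0$ and $T_n\to\infty$, then*
$$\liminf\int_{\eta_n\le|u|\le T_n}|\psi_n|_D^2\ge\liminf\mathcal E(d_n,D).$$

**Proof.** Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ near zero. For large $T_1$, Leibniz's rule shows that $\psi_*=p_\delta\mathbf 1_+\chi(\cdot/T_1)$ has $|\psi_*^{(s)}|\le M$ away from zero. So $\mathcal E$ is finite. It is convex in $\delta$, hence continuous. The scaling identity is a change of variables.

Let $\psi$ be admissible and square integrable. Taylor's theorem and equivalence of norms on unit intervals show that its derivatives of order less than $s$ are bounded. Thus the $s$th derivative of $\psi\chi(\cdot/T)$ is bounded by $2M+C/T$ away from zero. For $\eta\in(0,1)$ and large $T$, the function $(1-\eta)\psi\chi(\cdot/T)+\eta\psi_*$ is therefore admissible. Its $L^2$ norm exceeds that of $\psi$ by at most $C\eta$. This proves (b).

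For (c), assume the left side is finite and pass to a subsequence attaining it. We claim that $|\varphi_n^{(s)}|\le M+o(1)$ almost everywhere on each compact set. Only polynomial $\varphi_n$ needs an argument. Write $\varphi_n^{(s)}(u)=\sum_i\beta_{ni}u^i$, and let $\chi_1$ be a smooth probability density supported in $(1,2)$. On $(0,\infty)$ we have $\varphi_n^{(s)}=g_n^{(s)}-\psi_n^{(s)}$. Integration by parts and the Cauchy–Schwarz inequality give, for $1\le R\le T_n/2$,
$$\Big|\sum_i\beta_{ni}R^i\int u^i\chi_1(u)\,du\Big|=\Big|\int\varphi_n^{(s)}(Ru)\chi_1(u)\,du\Big|\le M+CR^{-s-1/2}.$$
Equivalence of norms on $[T_n/4,T_n/2]$ yields $\beta_{ni}=O(T_n^{-i})$. Taking $R=T_n^{1/2}$ then yields $|\beta_{n0}|\le M+o(1)$. The claim follows.

Now $\varphi_n-g_n$ is bounded in $L^2[-2,-1]$, so its derivatives of order less than $s$ at $-1$ are bounded. By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly to some $\varphi\in\mathcal G_s(2M)$. Boundedness of $\psi_n$ in $L^2[1,2]$ then shows that $d_n$ is bounded, so we may assume $d_n\to d$. By Fatou's lemma, the left side of (c) is at least
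$$\int|p_d\mathbf 1_+-\varphi|_D^2\ge\mathcal E(d,D)=\lim\mathcal E(d_n,D).$$

The same compactness argument shows that the infimum in $\mathcal E$ is attained. For $d\ne0$ it is positive, because $p_d\mathbf 1_+\notin\mathcal G_s(2M)$. ∎

**Lemma 2.** *Let $b$ be deterministic, with $n^{-1/3}\le b\le n^{-c}$. Consider the bins contained in $U$, and write $f_i,D_i,\sigma_i$ for the values at $ib$. The following hold w.p.a.1.*

*(a) Uniformly in $i$ and $P\in\mathrm{Pol}$, the quantities $\|P\|_{B_i}^2$, $\sum_{q_t\in B_i}1$ and $\sum_{q_t\in B_i}\varepsilon_t^2$ equal $nf_i\int_{B_i}|P|_{D_i}^2$, $nbf_i$ and $nbf_i\sigma_i^2$, respectively, up to factors $1+O(n^{-c})$. In particular, $\sum_{q_t\in B_i}|x_t|^2\le Cnb$.*

*(b) If $b=b_v$, all windows of level $v$ satisfy $\|\widehat\varepsilon\|_J/\sigma_J\le\sqrt{2\log(1/b_v)}+2(\log n)^{1/5}$.*

*(c) Over any deterministic set of $O(\log n)$ bins, $\max_i\|\widehat\varepsilon\|_{B_i}\le Ca_n^{1/2}$.*

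**Proof.** Let $\phi$ be the vector of orthonormal polynomials on $[0,1]$ of degree less than $\bar s$. Define
$$z_{it}=(nbf_i)^{-1/2}\,\phi(q_t/b-i+1)\otimes D_i^{-1/2}x_t\,\mathbf 1\{q_t\in B_i\},$$
$$G_i=\sum_tz_{it}z_{it}',\qquad H_i=\sigma_i^{-2}\sum_tz_{it}z_{it}'E(\varepsilon_t^2|\mathcal F_{t-1}),\qquad Z_i=\sigma_i^{-1}\sum_tz_{it}\varepsilon_t .$$
By Assumption Q, $EG_i$ and $EH_i$ are within $O(b^c)$ of the identity. The entries of $G_i$ have variance at most $C/(nb)$ by (9). The same is true of $H_i$. Indeed, (9) applies once $E(\varepsilon_t^2|\mathcal F_{t-1})$ is replaced by $\varepsilon_t^2$, and the difference is a martingale with variance at most $C/(nb)$.

There are $O(1/b)$ bins and $nb^2\ge n^{1/3}$. By Chebyshev's inequality, w.p.a.1 all these matrices are within $n^{-1/12}$ of their means. The counts and the sums of squared errors are treated identically. This proves (a).

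Next, $\|\widehat\varepsilon\|_{B_i}^2=\sigma_i^2Z_i'G_i^{-1}Z_i$. Let $\widetilde\varepsilon_t$ be $\varepsilon_t\mathbf 1\{|x_t\varepsilon_t|\le n^{3/10}\}$ minus its conditional mean given $\mathcal F_{t-1}$, and define $\widetilde Z_i$ accordingly. The fourth moment bound and $nb\ge n^{2/3}$ give
$$E\sum_i|Z_i-\widetilde Z_i|\le C(nb)^{-1/2}n^{1/10}\to0 .$$
Let $\Omega_n$ be the event that this sum is at most $1/2$ and the preceding matrix bounds hold.

Take a set $\mathcal B$ of bins and a unit vector $(\theta_i)_{i\in\mathcal B}$. Each observation falls in at most one bin. So $\sum_{\mathcal B}\theta_i'\widetilde Z_i$ is a sum of martingale differences bounded by $Cn^{-1/30}$. On $\Omega_n$, their conditional variances sum to at most $\sum_{\mathcal B}\theta_i'H_i\theta_i\le1+n^{-c}$.

Apply Freedman's inequality at each point of a $(1/\log n)$-net of the unit sphere. Such a net can be chosen with at most $(3\log n)^{k\bar s|\mathcal B|}$ points. For $0<z\le C\sqrt{\log n}$ and large $n$, this gives
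$$P\Big\{\Omega_n,\ \Big(\sum_{i\in\mathcal B}|Z_i|^2\Big)^{1/2}>z+1\Big\}\le2(3\log n)^{k\bar s|\mathcal B|}e^{-z^2/2}.$$
For (b), take $z=\sqrt{2\log(1/b_v)}+(\log n)^{1/5}$. The sum of these bounds over the $O(1/b_v)$ windows is at most
$$C\exp\{Ca_n^2(\log n)^{1/3}-c(\log n)^{7/10}\}\to0 .$$
Within a window, $\sigma_i/\sigma_J=1+O(n^{-c})$, so (b) follows. For (c), take single bins and $z=Ca_n^{1/2}$ with $C$ large. ∎

The next bound is a version of Lemma A.3 of Hansen (2000) and Lemma 1 of HLS.

**Lemma 3.** *If $(a,a+\ell]\subset U$ and $\psi$ is deterministic and measurable with $|\psi|\le1$, then*
$$E\sup_{0\le z\le\ell}\Big|\sum_{a<q_t\le a+z}\psi(q_t)'x_t\varepsilon_t\Big|^4\le C(1+n\ell)^2 .$$

**Proof.** Divide the interval into $N=\lceil n\ell\rceil$ equal cells. By (9), the sum over $j$ adjacent cells has fourth moment at most $Cj^2$. Móricz's inequality bounds the fourth moment of the maximum over cell endpoints by $CN^2$. Within a cell, the oscillation is at most the sum of $|x_t\varepsilon_t|$ over that cell. This sum has bounded mean and, by (9), bounded fourth moment. Its maximum over cells therefore has fourth moment at most $CN$. ∎

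**Lemma 4.** *Suppose that $r\to0$, and let $u$ range over $\{u:\gamma_0+ru\in U\}$. Put $\bar p(u)=(nr)^{1/2}p_\delta(ru)$.*

*(a) For each $\eta>0$ there is $K$ such that, with probability at least $1-\eta$, we have $Q(u)\ge c|u|$ and $|Y(u)|\le Q(u)/4$ for all $|u|\ge K$. On compact sets, $Q$ and $Y$ are uniformly $O_p(1)$.*

*(b) For deterministic, uniformly bounded $\psi$, let*
$$X(u)=\frac1{nr}\sum_{q_t\in I(u)}|x_t|^2,\qquad X_\psi(u)=\frac1{\sqrt{nr}}\Big|\sum_{q_t\in I(u)}\psi(q_t)'x_t\varepsilon_t\Big|.$$
*Then $\sup_u(X(u)+X_\psi(u))/(1+|u|)=O_p(1)$.*

*(c) Let $\delta_0\to0$. Every subsequence has a further subsequence along which $\bar p$, $f(\gamma_0)$, $D(\gamma_0)$ and $\sigma(\gamma_0)$ converge, to $p_\infty\ne0$, $f$, $D$ and $\sigma$, say. Let $\Lambda(u)=f\sigma^{-2}\int_0^u|p_\infty|_D^2$. Then $-(Q+2Y)/\sigma^2$ converges weakly to $2W(\Lambda)-|\Lambda|$, uniformly on compact sets.*

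**Proof.** The definition of $r$ gives $\max_l|\bar p^{(l)}(0)|=1$. Boundedness of $\delta$ gives $nr\ge c$. We treat positive $u$; negative $u$ is symmetric.

For $u\ge1$, let $\pi=\sup_{|z|\le2u}|\bar p(z)|\ge c$. Equivalence of norms, (9) and Lemma 3 give, respectively,
$$cu\pi^2\le EQ(u)\le Cu\pi^2,\qquad\operatorname{var}Q(u)\le Cu\pi^4,\qquad E\sup_{0\le z\le2u}|Y(z)|^4\le Cu^2\pi^4 .$$
So outside an event of probability $C/u$, we have $Q(u)\ge EQ(u)/2$ and $\sup_{0\le z\le2u}|Y(z)|\le EQ(u)/8$. Since $Q$ is monotone, the inequalities in (a) then hold on $[u,2u]$. Summing over $u=2^jK$ bounds the failure probability by $C/K$. The same moment bounds prove the statement about compact sets.

For (b), $X(u)$ is monotone, and for $u\ge1$ its mean and variance are at most $Cu$. Also, $\sup_{0\le z\le u}X_\psi(z)$ has fourth moment at most $Cu^2$. The same dyadic argument applies.

For (c), the subsequence exists by compactness, and $\delta_0\to0$ implies $nr\to\infty$. For fixed $u$, we have $EQ(u)\to\sigma^2|\Lambda(u)|$ and $\operatorname{var}Q(u)=O(1/(nr))$. Monotonicity on each half-line makes the convergence of $Q$ locally uniform.

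A linear combination of finitely many values of $Y$ is a sum of martingale differences $\zeta_t$ with $\sum_tE\zeta_t^4=O(1/(nr))$. Hence $E\max_t\zeta_t^2\to0$. By (9), $\sum_t\zeta_t^2$ differs from its mean by $o_p(1)$. By the last identity in Assumption Q, that mean converges to the variance of the same combination of values of $\sigma^2W(\Lambda)$. The martingale central limit theorem gives finite-dimensional convergence.

Finally, divide $[-K,K]$ into intervals of length $\eta$. By Lemma 3, the probability that $Y$ oscillates by more than $\tau$ on one of them is at most
$$C_K\,\tau^{-4}\eta^{-1}\big(\eta+1/(nr)\big)^2 .$$
Letting $n\to\infty$ and then $\eta\to0$ proves tightness. Since $W$ and $-W$ have the same law, (c) follows. ∎
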